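# A finite basis proof of the presentation of K-theory cochains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime. Van Nigtevecht showed that when the $p$-adic K-theory of a space is an exterior $\theta$-algebra on finitely many odd classes, its $\mathrm{KU}_p$-cochains are the cofibre of an endomorphism of a free $\mathrm K(1)$-local $\mathbf E_\infty$-algebra. His proof rests on a $\mathrm K(1)$-local Tor spectral sequence. We observe that the endomorphism makes the free algebra a free module of finite rank over itself, by division with remainder. The theorem then follows by comparing two bases, with no homological algebra. We also deduce the comparison with the Bousfield–Kuhn functor.

**Contents.** 1. Introduction · 2. K-theoretic preliminaries · 3. Construction of the presentation · 4. Evaluation of the comparison map

## 1 Introduction

Write $K=\mathrm{KU}_p$ for $p$-complete complex K-theory. The K-theory of a space $X$ is the homotopy ring of an $\mathbf E_\infty$-$K$-algebra $K^{X_+}$, the *cochains* of $X$. To compute with this algebra, one wants to build it from a small number of free algebras. Van Nigtevecht [vN] does this for a class of spaces that includes the odd spheres and the simply connected compact Lie groups. He uses the result to reprove a theorem of Kjaer [Kj] on their $v_1$-periodic homotopy.

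The purpose of this article is to give a short proof of his presentation (Theorem A). Its only non-formal input is McClure's computation of the homotopy of a free algebra, which is also the starting point of [vN]. We then derive the remaining main results of [vN] (Theorem B and Corollary C).

### 1.1 The presentation

Write $\hat\otimes$ for the $\mathrm K(1)$-local smash product. For a Morava module $G$ as below, $M(G)$ denotes the $\mathrm K(1)$-local spectrum with $\pi_*(K\hat\otimes M(G))\cong G$.

**Theorem A** ([vN, Thm. A]). *Let $G$ be a Morava module that is finite free over $\mathbf Z_p$ and concentrated in odd degree, with an endomorphism $\theta_G$. Suppose that $X$ is a pointed space and that $K^*(X)\cong\Lambda[G]$ as $\theta$-algebras with Adams operations, where $\theta$ acts on $G$ by $\theta_G$. Then the maps $R$ and $T$ of Construction 3.2 form a cofibre sequence*
$$K\hat\otimes\operatorname{Sym}(M(G))\xrightarrow{\ R\ }K\hat\otimes\operatorname{Sym}(M(G))\xrightarrow{\ T\ }K^{X_+}$$
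*in $L_{\mathrm K(1)}\mathrm{CAlg}^{\mathrm{aug}}_K$, for any choice of nullhomotopy of $TR$.*

Let $P$ be the free algebra in this sequence, and let $x_1,\dots,x_n$ be a basis of $G$. We show that $P$, viewed as a module over itself through $R$, is free on the $2^n$ square-free monomials in the $x_i$. The cofibre $K\hat\otimes_PP$ is therefore free over $K$ on these monomials. So is $K^{X_+}$, by hypothesis, and the theorem follows.

**Remark 1.1.** The only earlier proof that we know is the one in [vN]. There, a change of generators shows that $R$ is *flat* on an uncompleted form of $\pi_*P$. Passing from this to the completed pushout takes an appendix, joint with Blans. It develops completed Tor groups, compares them with ordinary ones, constructs a $\mathrm K(1)$-local Tor spectral sequence, and proves a convergence criterion.

We use the same change of generators. The new point is that it provides a *finite basis*, and finite bases are preserved by both completion and base change. None of the four steps of that appendix is then needed.

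**Remark 1.2.** Computing a pushout of free $\mathbf E_\infty$-algebras by showing that one is a free module over the other is a familiar method for the $\mathbf F_p$-cochains of Eilenberg–MacLane spaces; see Mandell [Ma] and Lurie [DAG, §2]. The resolution of $G$ by $\theta-\theta_G$ is due to Bousfield [B99].

### 1.2 Comparison with the Bousfield–Kuhn functor

Let $\Phi$ be the height $1$ Bousfield–Kuhn functor. For a $\mathrm K(1)$-local $\mathbf E_\infty$-ring $A$, Behrens and Rezk [BR, §6] define a comparison map
$$c_X^A\colon A\hat\otimes\Phi X\to\mathrm{TAQ}_A(A^{X_+})^\vee$$
to the topological André–Quillen cohomology of the cochains. Under further hypotheses on $X$, Bousfield expresses $\Phi X$ as the fibre of a self-map of $M^\vee(G)$, the $\mathrm K(1)$-local dual of $M(G)$.

**Theorem B** ([vN, Thm. B]). *For $X$ as in Notation 4.2, there is a map of fibre sequences of $\mathrm K(1)$-local $K$-modules*
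$$\begin{array}{ccccc}
K\hat\otimes\Phi X&\longrightarrow&K\hat\otimes M^\vee(G)&\longrightarrow&K\hat\otimes M^\vee(G)\\
\big\downarrow{\scriptstyle c_X^K}&&\big\downarrow{\scriptstyle\simeq}&&\big\downarrow{\scriptstyle\simeq}\\
\mathrm{TAQ}_K(K^{X_+})^\vee&\xrightarrow{\mathrm{TAQ}(T)^\vee}&\operatorname{map}(M(G),K)&\xrightarrow{\mathrm{TAQ}(R)^\vee}&\operatorname{map}(M(G),K).
\end{array}$$
*The upper row is induced by Bousfield's fibre sequence, and the lower row by Theorem A. In particular, $c_X^K$ is an equivalence.*

**Corollary C** (Kjaer [Kj]). *For $X$ as in Notation 4.2, the comparison map over the $\mathrm K(1)$-local sphere is an equivalence, and the Goodwillie tower of $\Phi$ converges at $X$.*

### 1.3 Conventions and notation

The prime $p$ is odd, and we work with $\infty$-categories. Module spectra are $\mathrm K(1)$-local. An *algebra* is an object of $L_{\mathrm K(1)}\mathrm{CAlg}^{\mathrm{aug}}_K$, and $\bar A$ denotes the fibre of the augmentation of an algebra $A$. A *null sequence* is a composable pair of maps together with a nullhomotopy of the composite.

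Homotopy groups of $K$-modules are $\mathbf Z/2$-graded by Bott periodicity and represented in degrees $0$ and $1$. Thus $\pi_*K=\mathbf Z_p$. Exterior algebras are taken over $\mathbf Z_p$, with generators in odd degree.

## 2 K-theoretic preliminaries

In §2.1 we record two formal facts, and in §2.2 we state McClure's theorem.

### 2.1 Free modules and free algebras

The zero object among algebras is $K$, and the cofibre of a map $A\to A'$ is $K\hat\otimes_AA'$; see [HA, Prop. 3.2.4.7].

**Lemma 2.1.** *Let $A\to A'$ be a map of algebras. Suppose that $\pi_*A'$ has a finite homogeneous basis $e_1,\dots,e_m$ over $\pi_*A$. Then the images of the $e_i$ form a $\mathbf Z_p$-basis of $\pi_*(K\hat\otimes_AA')$.*

*Proof.* The $e_i$ define an $A$-module map $\bigoplus_i\Sigma^{|e_i|}A\to A'$. It is bijective on homotopy groups, hence an equivalence. Apply $K\hat\otimes_A-$. ∎

From now on, $G$ is a finite free $\mathbf Z_p$-module in degree $1$ with a Morava module structure, that is, a continuous action of $\mathbf Z_p^\times$. The spectrum $M(G)$ is due to Bousfield [B85, Prop. 8.7]. For Theorem A we use only its defining isomorphism $\pi_*(K\hat\otimes M(G))\cong G$. Put
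$$V=K\hat\otimes M(G),\qquad P=K\hat\otimes\operatorname{Sym}(M(G))\simeq L_{\mathrm K(1)}\operatorname{Sym}_K(V).$$

**Lemma 2.2.** *For every algebra $A$, restriction to $G$ is a bijection*
$$\pi_0\operatorname{Map}(P,A)\cong\operatorname{Hom}_{\mathbf Z_p}(G,\pi_1A).$$

*Proof.* The universal property of $P$ gives $\operatorname{Map}(P,A)\simeq\operatorname{Map}_K(V,\bar A)$. A basis of $G$ identifies $V$ with a finite sum of copies of $\Sigma K$. Finally, $\pi_1\bar A=\pi_1A$, because $A\simeq K\oplus\bar A$ and $\pi_1K=0$. ∎

### 2.2 The operation $\theta$

The homotopy ring of an algebra $A$ is naturally a $\mathbf Z/2$-graded $\theta$-algebra over $\mathbf Z_p$ [BF, §6]. We need only the odd part of this structure, which is a natural $\mathbf Z_p$-linear map
$$\theta\colon\pi_1A\to\pi_1A.$$
This map is written $\psi$ or $\psi^p$ in [BF] and [B99].

Let $G[t]=\bigoplus_{k\ge0}t^kG$ be the module of polynomials with coefficients in $G$, placed in odd degree.

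**Theorem 2.3** (McClure [Mc]). *The ring map*
$$\Lambda\big[G[t]\big]\to\pi_*P,\qquad t^kg\mapsto\theta^k(g),$$
*exhibits $\pi_*P$ as the $p$-adic completion of $\Lambda[G[t]]$.*

For this formulation, see [Re, Prop. 4.9] and [BF, Thm. 6.14 and its proof]. The first identifies $\pi_*P$ with the completion of Rezk's algebraic approximation $\mathbb TG$. The second identifies $\mathbb TG$ with the free $\theta$-algebra on $G$, which is the exterior algebra above.

We write $E=\Lambda[G[t]]$. This is a free $\mathbf Z_p$-module, so it embeds in its completion, and we regard $\Lambda[G]\subseteq E$ as subrings of $\pi_*P$.

## 3 Construction of the presentation

In this section we prove Theorem A. Neither the space nor the Adams operations play a role, so we work in the following setting.

**Notation 3.1.** Let $B$ be an algebra with an isomorphism of graded $\mathbf Z_p$-algebras $\pi_*B\cong\Lambda[G]$, under which $\theta$ restricts to an endomorphism $\theta_G$ of $G$. Theorem A concerns the case $B=K^{X_+}$.

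Choose a basis $x_1,\dots,x_n$ of $G$. For $I=\{i_1<\dots<i_r\}\subseteq\{1,\dots,n\}$, put $x_I=x_{i_1}\cdots x_{i_r}$. These $2^n$ monomials form a basis of $\Lambda[G]$.

**Construction 3.2.** As in [vN], we use Lemma 2.2 to define algebra maps by their values on $g\in G$:
$$R\colon P\to P,\quad g\mapsto\theta(g)-\theta_G(g),\qquad\qquad T\colon P\to B,\quad g\mapsto g.$$
Naturality of $\theta$ gives $T_*R_*(g)=\theta_G(g)-\theta_G(g)=0$. By Lemma 2.2 again, $TR$ is nullhomotopic.

**Proposition 3.3.** *Viewed as a module over itself through $R_*$, the ring $\pi_*P$ is free with basis $\{x_I\}$.*

*Proof.* Let $\theta_G$ act on $G[t]$ coefficientwise. Since $\theta$ is natural and linear,
$$R_*(\theta^kg)=\theta^{k+1}g-\theta^k(\theta_Gg).$$
Hence $R_*$ restricts on $E$ to the map $\Lambda[t-\theta_G]$.

Division with remainder by the monic polynomial $t-\theta_G$ says that
$$G[t]\oplus G\to G[t],\qquad(q,g)\mapsto(t-\theta_G)q+g,$$
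is bijective. Indeed, if $q\ne0$ has degree $d$, then the image of $(q,g)$ has degree $d+1$, which gives injectivity. Surjectivity follows by induction on $k$ from $t^{k+1}g=(t-\theta_G)(t^kg)+t^k\theta_G(g)$.

Taking exterior algebras, we obtain an isomorphism
$$E\otimes_{\mathbf Z_p}\Lambda[G]\to E,\qquad u\otimes v\mapsto R_*(u)\,v.$$
In other words, the map
$$\bigoplus_IE\to E,\qquad(u_I)\mapsto\sum_IR_*(u_I)\,x_I\tag{1}$$
is bijective.

The same formula defines a map $\bigoplus_I\pi_*P\to\pi_*P$ extending (1). This map is additive, and so $p$-adically continuous. Because the direct sum is finite, Theorem 2.3 identifies it with the $p$-adic completion of (1). It is therefore bijective as well. ∎

*Proof of Theorem A.* Let $C=K\hat\otimes_PP$ be the cofibre of $R$. Any nullhomotopy of $TR$ factors $T$ as
$$P\to C\xrightarrow{\ \varphi\ }B.$$
By Proposition 3.3 and Lemma 2.1, the images of the $x_I$ form a basis of $\pi_*C$. The map $\varphi$ sends them to the elements $T_*(x_I)=x_I$, which form a basis of $\pi_*B=\Lambda[G]$. So $\varphi$ is an equivalence. ∎

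**Remark 3.4.** The computation of the uncompleted groups $\operatorname{Tor}_i^{\pi_*P}(\pi_*P,\mathbf Z_p)$, formed using $R_*$, is left open in [vN, §3]. Proposition 3.3 shows that they vanish for $i>0$.

## 4 Evaluation of the comparison map

We now deduce Theorem B and Corollary C, with the same strategy and the same published inputs as [vN, §4]. These inputs are stated in §4.1 and §4.2. In §4.3 we obtain Theorem B by applying TAQ-cohomology to a single diagram of algebras.

### 4.1 The Behrens–Rezk comparison map

The functor $\mathrm{TAQ}=\mathrm{TAQ}_K$ from algebras to modules is left adjoint to the trivial square-zero extension $N\mapsto K\oplus N$. It therefore preserves cofibre sequences. The unit of the adjunction gives a natural map $\bar A\to\mathrm{TAQ}(A)$, and the composite $V\to\bar P\to\mathrm{TAQ}(P)$ is an equivalence. Taking $K$-linear duals gives $\mathrm{TAQ}(P)^\vee\simeq\operatorname{map}(M(G),K)$.

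For a pointed space $Z$, the map $c_Z^K$ is the transpose of a map
$$\gamma_Z\colon\mathrm{TAQ}(K^{Z_+})\to K^{\Phi Z}$$
constructed in [BR, §6]. The construction is natural in $Z$ and in the coefficient ring. Recall that $\Phi\Omega^\infty\simeq L_{\mathrm K(1)}$. The restriction of $\gamma_Z$ to the augmentation ideal $K^{\Sigma^\infty Z}$ is induced by the map $\Phi Z\to L_{\mathrm K(1)}\Sigma^\infty Z$ obtained by applying $\Phi$ to the unit $Z\to\Omega^\infty\Sigma^\infty Z$.

**Lemma 4.1** (cf. [BR, Lem. 6.1]). *Let $Y$ be a spectrum and $Z=\Omega^\infty Y$. The composite*
$$K^Y\to K^{\Sigma^\infty Z}\to\mathrm{TAQ}(K^{Z_+})\xrightarrow{\ \gamma_Z\ }K^{\Phi Z}\simeq K^Y,$$
*whose first map is induced by the counit $\Sigma^\infty Z\to Y$, is the identity.*

*Proof.* It is the result of applying $K^{\Phi(-)}$ to $\Omega^\infty Y\to\Omega^\infty\Sigma^\infty\Omega^\infty Y\to\Omega^\infty Y$. This composite is the identity by the triangle identity. ∎

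### 4.2 Bousfield's fibre sequence

**Notation 4.2.** Let $X$ and $(G,\theta_G)$ be as in Theorem A, and assume in addition that:

1. $(G,\theta_G)$ is regular in the sense of [B99, Def. 4.4];
2. $X$ is connected, and $H^1(X;\mathbf Z_p)=H^2(X;\mathbf Z_p)=0$;
3. $X$ is $\mathrm K(1)$-durable, meaning that $\Phi X\to\Phi(L_{\mathrm K(1)}X)$ is an equivalence.

These are the hypotheses of [vN, Thm. B]. They hold for every simply connected H-space with $H_*(X;\mathbf Q)$ associative and $H_*(X;\mathbf Z_{(p)})$ finitely generated over $\mathbf Z_{(p)}$; see [B99, Lem. 6.1, Thm. 6.3, Cor. 7.8]. We use them only through the following theorem, which defines the upper row of Theorem B.

**Theorem 4.3** (Bousfield [B99, §§3–4 and Thm. 8.1]). *For $X$ as in Notation 4.2, there are a spectrum $Y$ with $L_{\mathrm K(1)}Y\simeq M^\vee(G)$ and a null sequence of pointed spaces*
$$X\xrightarrow{\ h\ }Z\xrightarrow{\ f\ }Z,\qquad Z=\Omega^\infty Y,$$
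*with the following properties. Here $e\colon G\cong\pi_1K^Y\to\pi_1K^{Z_+}$ is induced by the counit.*

1. *For all $g\in G$, we have $h^*e(g)=g$ and $f^*e(g)=\theta e(g)-e(\theta_Gg)$.*
2. *Applying $\Phi$ gives a fibre sequence $\Phi X\to M^\vee(G)\to M^\vee(G)$.*

We also use the criterion of Hovey and Strickland [HS, Thm. 8.6]. A $\mathrm K(1)$-local spectrum $W$ is dualisable if and only if $\pi_*(K\hat\otimes W)$ is finitely generated over $\mathbf Z_p$, and this holds if and only if $K^*(W)$ is finitely generated. In particular $M(G)$ is dualisable, so that $K^Y\simeq V$.

### 4.3 Construction of the diagram

*Proof of Theorem B.* Let $\varepsilon\colon P\to K^{Z_+}$ be the algebra map corresponding to $e$ under Lemma 2.2. Consider the diagram
$$\begin{array}{ccccc}
P&\xrightarrow{\ R\ }&P&\xrightarrow{\ T\ }&K^{X_+}\\
\big\downarrow{\scriptstyle\varepsilon}&&\big\downarrow{\scriptstyle\varepsilon}&&\big\Vert\\
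K^{Z_+}&\xrightarrow{\ f^*\ }&K^{Z_+}&\xrightarrow{\ h^*\ }&K^{X_+}.
\end{array}\tag{2}$$
Both squares commute on $G$ by Theorem 4.3(1), so they commute up to homotopy by Lemma 2.2. Choose such homotopies. Combined with the nullhomotopy of $fh$, they give a nullhomotopy
$$TR\simeq h^*\varepsilon R\simeq h^*f^*\varepsilon\simeq0.$$
With this choice, (2) is a map of null sequences. Its upper row is a cofibre sequence, since Theorem A holds for every nullhomotopy.

Apply $\mathrm{TAQ}(-)^\vee$ to (2), and precompose with the natural transformation $c^K$ evaluated on $X\to Z\to Z$. This gives a map of null sequences of the form stated in Theorem B, with left vertical map $c_X^K$. Its rows are fibre sequences by Theorem 4.3(2) and Theorem A.

The other two vertical maps are both the composite
$$K\hat\otimes Y\simeq K\hat\otimes\Phi Z\xrightarrow{\ c_Z^K\ }\mathrm{TAQ}(K^{Z_+})^\vee\xrightarrow{\ \mathrm{TAQ}(\varepsilon)^\vee\ }\mathrm{TAQ}(P)^\vee\simeq(K^Y)^\vee.$$
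By Lemma 4.1, this is the canonical map from $K\hat\otimes Y$ to its double dual. It is an equivalence because $L_{\mathrm K(1)}Y$ is dualisable. Hence $c_X^K$ is an equivalence too. ∎

**Remark 4.4.** The lower fibre sequence of Theorem B does not depend on the nullhomotopy of $TR$, so Theorem B holds for every choice. To see this, put $B=K^{X_+}$. Two nullhomotopies differ by an element of $\pi_1\operatorname{Map}(P,B)=\operatorname{Hom}(G,\pi_2\bar B)$. After applying TAQ, they differ by its image in $\operatorname{Hom}(G,\pi_2\mathrm{TAQ}(B))$. This image is zero, because $\pi_2\bar B$ is spanned by products of odd classes, and these vanish in $K\oplus\mathrm{TAQ}(B)$.

*Proof of Corollary C.* We descend as in [vN]. Write $S$ for the $\mathrm K(1)$-local sphere, and put $Q=L_{\mathrm K(1)}\mathrm{TAQ}_S(S^{X_+})$.

As $K^*(X)$ is finitely generated, $L_{\mathrm K(1)}\Sigma^\infty_+X$ is dualisable, and so $K\hat\otimes S^{X_+}\simeq K^{X_+}$. Base change for TAQ then gives $K\hat\otimes Q\simeq\mathrm{TAQ}(K^{X_+})$. By Theorem A, this is the cofibre of an endomorphism of $V$, so its homotopy is finitely generated. Thus $Q$ is dualisable, and
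$$K\hat\otimes Q^\vee\simeq\mathrm{TAQ}(K^{X_+})^\vee.$$
Naturality in the coefficient ring identifies $K\hat\otimes c_X^S$ with the equivalence $c_X^K$. Since $K\hat\otimes-$ detects equivalences of $\mathrm K(1)$-local spectra, $c_X^S$ is an equivalence.

Finally, when $L_{\mathrm K(1)}\Sigma^\infty_+X$ is dualisable, $c_X^S$ is an equivalence exactly when the Goodwillie tower of $\Phi$ converges at $X$ [He, Cor. 7.15]. ∎
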